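\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}^{N-1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[An optimal comparison principle]{An optimal comparison principle for convolution measures, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{42A85, 42B10, 52A40}
\keywords{Sharp Fourier restriction theory, convolution of singular measures, affine isoperimetric inequality.}
\begin{abstract}
We show that the $n$-fold convolution of projection measure on the graph of a convex function is dominated by that of the paraboloid if and only if the Hessian determinant of the function is almost everywhere at least that of the paraboloid. This holds for all $n\geq2$ and in all dimensions, without regularity assumptions, and the points of equality are characterized. As a consequence, we find the optimal constant in the Strichartz inequality for every convex dispersion relation in one and two dimensions, and decide when it is attained. For planar curves with affine arclength measure, comparison with the parabola is shown to be equivalent to nonpositivity of the affine curvature.
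\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a nonempty open convex set, and let $\psi:\Omega\to\R$ be convex. The graph of $\psi$ carries the projection measure
\[\d\nu(y,s)=\delta(s-\psi(y))\d y\d s,\]
whose convolution powers $\nu^{\ast(n)}$ govern Fourier extension inequalities with even exponents. On the paraboloid $\psi=|\cdot|^2$, whose projection measure we call $\nu_0$, these powers are explicit. This is the basis of the sharp inequalities of Foschi \cite{Fo07} and Carneiro \cite{Ca09}. On a general graph no closed formula is available, and one looks for a pointwise bound instead.

Oliveira e Silva and Quilodr\'an found such a bound, first for $n=2$ in \cite{OSQ16} and then for all $n$ in \cite[Theorem 1.1]{OSQ18}. They proved that if $\psi=|\cdot|^2+\phi$, where $\phi\in C^1(\R^d)$ is nonnegative and strictly convex, then
\begin{equation}\label{eq:OSQ}
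\nu^{\ast(n)}(\xi,\tau)<\nu_0^{\ast(n)}(\xi,\tau-n\phi(\xi/n))\quad\text{for }\tau>n\psi(\xi/n).
\end{equation}
Their argument compares the two graphs along each ray, and so it needs a lower bound for the Hessian of $\psi$ in every direction. In this paper we show that only the determinant of the Hessian matters.\\

By Alexandrov's theorem, $\psi$ has a second order Taylor expansion at almost every point. We call such points \emph{regular}, and write $H(\psi)$ for the Hessian there. Set
\[N=d(n-1),\qquad C_{d,n}=\frac{(2\pi)^{N/2}}{n^{d/2}\,\Gamma(N/2)}.\]
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $n\geq2$ and $\kappa>0$, and let $\psi:\Omega\to\R$ be convex. The following are equivalent.
\begin{itemize}
\item[(i)] $\det H(\psi)\geq\kappa$ almost everywhere in $\Omega$.
\item[(ii)] The measure $\nu^{\ast(n)}$ is absolutely continuous, and its density satisfies
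\begin{equation}\label{eq:main}
\nu^{\ast(n)}(\xi,\tau)\leq C_{d,n}\,\kappa^{-\frac{n-1}2}\bigl(\tau-n\psi(\xi/n)\bigr)^{\frac N2-1}
\end{equation}
for almost every $(\xi,\tau)$ with $\xi\in n\Omega$ and $\tau>n\psi(\xi/n)$.
\end{itemize}
In that case, the version \eqref{eq:density} of the density satisfies \eqref{eq:main} at every such point. Equality holds at $(\xi,\tau)$ if and only if there is a positive definite matrix $A$ with $\det A=\kappa$ such that the ellipsoid
\begin{equation}\label{eq:B}
B=\Bigl\{\xi/n+z:\ \langle Az,z\rangle<\tfrac{2(n-1)}n\bigl(\tau-n\psi(\xi/n)\bigr)\Bigr\}
\end{equation}
is contained in $\Omega$, and $\psi$ agrees on $B$ with a quadratic polynomial with Hessian $A$.
\end{theorem}

\noindent For $\kappa=2^d$ and $\phi=\psi-|\cdot|^2$, the right-hand sides of \eqref{eq:OSQ} and \eqref{eq:main} coincide, see \cite[Remark 2.2]{OSQ18}. If $\phi$ is strictly convex, then (i) holds and the equality case cannot occur, so \eqref{eq:OSQ} follows. For $d\geq2$, condition (i) is much weaker than convexity of $\phi$. For instance, the functions
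\[\frac{y_1^2}{y_2}+\frac{y_2^3}3\ \text{ on }\{y_2>0\},\qquad 2\int_0^{|y|}\sqrt{1+r^2}\d r\ \text{ on }\R^2\]
have Hessian determinant $4$ almost everywhere, while the smallest eigenvalue of the Hessian has infimum zero. No affine change of variables turns them into convex perturbations of a paraboloid.

The proof treats each level set as a whole, by means of Minkowski's first inequality and the affine isoperimetric inequality. The idea of using affine isoperimetry to compare a solution of a Monge--Amp\`ere equation with a radial function of the same volume distribution is due to Brandolini, Nitsch and Trombetti \cite{BNT09}. They obtained sharp bounds for the torsion and the eigenvalue on smooth convex domains; see \cite{DMNST26} for recent developments. We need a bound for the derivative of the distribution function of a nonsmooth subsolution, together with its equality case, and we prove this in full in Proposition \ref{prop:sublevel}.\\

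We turn to sharp Fourier restriction theory. For $y=(y_1,\dots,y_n)\in\Omega^n$, let $\bar y=\frac1n\sum_jy_j$ and $\cJ_\psi(y)=\sum_j\psi(y_j)-n\psi(\bar y)\geq0$. Consider the inequality
\begin{equation}\label{eq:multi}
\|(f\nu)^{\ast(n)}\|_{L^2(\R^{d+1})}^2\leq {\bf C}\int_{\Omega^n}\prod_{j=1}^n|f(y_j)|^2\,\cJ_\psi(y)^{\frac N2-1}\d y,\qquad f\in L^2(\Omega),
\end{equation}
where the weight is $1$ if $N=2$. An \emph{extremizer} is a nonzero $f$ for which both sides are finite and equal, with the optimal ${\bf C}$.

\begin{theorem}\label{thm:sharp}
Let $(d,n)\neq(1,2)$, let $\psi:\Omega\to\R$ be convex, and let $\kappa$ be the essential infimum of $\det H(\psi)$. Then \eqref{eq:multi} holds with a finite constant if and only if $\kappa>0$. In that case the optimal constant is $C_{d,n}\kappa^{-(n-1)/2}$, and extremizers exist if and only if $\Omega=\R^d$ and $\psi$ is a quadratic polynomial.
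\end{theorem}

\noindent In particular, we obtain the sharp Strichartz inequalities
\[\|f\nu\ast f\nu\ast f\nu\|_{2}^2\leq\frac{2\pi}{\sqrt3\,\kappa}\|f\|_2^6\quad(d=1),\qquad
\|f\nu\ast f\nu\|_{2}^2\leq\frac{\pi}{\sqrt\kappa}\|f\|_2^4\quad(d=2).\]
They contain those of \cite[Theorem 1.2]{OSQ18} and \cite[Theorem 1.2]{OSQ16}. There $\psi=|\cdot|^2+\phi$, with $\phi\in C^2$ strictly convex, and the whole Hessian of $\phi$ is assumed to vanish at a point or along a sequence. For the paraboloid, Theorem \ref{thm:sharp} is the result of \cite{Ca09,Fo07}.

When $d=1$, the determinant is just $\psi''$, and Theorem \ref{thm:main} relaxes only the assumptions on regularity, strictness and domain. Here we can go further, and treat affine arclength measure, for which $\psi''$ need not be bounded below. Let $I$ be an open interval, and let $\gamma\in C^3(I;\R^2)$ satisfy $\det(\gamma',\gamma'')=1$. Then $\gamma'''=-k\gamma'$ for a continuous function $k$, the \emph{affine curvature}. Let $\mu$ and $f\mu$ be the images under $\gamma$ of $\d s$ and $f\d s$.

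\begin{theorem}\label{thm:curves}
The following are equivalent.
\begin{itemize}
\item[(i)] $k\leq0$ on $I$.
\item[(ii)] $\mu\ast\mu\ast\mu$ has a density bounded by $2\pi/\sqrt3$.
\item[(iii)] $\|f\mu\ast f\mu\ast f\mu\|_{L^2(\R^2)}^2\leq\frac{2\pi}{\sqrt3}\|f\|_{L^2(I)}^6$ for every $f\in L^2(I)$.
\end{itemize}
In that case the constant in \emph{(iii)} is optimal, and it is attained if and only if $\gamma$ is a complete parabola.
\end{theorem}

\noindent On the graph of $\psi\in C^4$ with $\psi''>0$, one has $\d s=(\psi'')^{1/3}\d y$, and (i) says that $(\psi'')^{-2/3}$ is convex. This covers the hyperbola, for which the result is due to Carneiro, Oliveira e Silva and Sousa \cite{COSS17}. It also covers the graph of $e^y$, and that of $y^p$ over $(0,\infty)$ for $p\geq2$. On the full curve $s=|y|^p$ the parabolic constant is exceeded for $2<p\leq4$, by \cite[Theorem 1.4]{BOSQ18}. We see that this excess is entirely due to the interaction between the two branches. Curvature conditions for the existence and nonexistence of extremizers with Euclidean arclength were given in \cite{OS14,OS18}.

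We do not obtain an analogue of Theorem \ref{thm:curves} for surfaces, nor the $L^2\to L^{2+4/d}$ inequality under the determinant condition when $d\geq3$.\\

{\bf Overview.}
Theorem \ref{thm:main} is proved in \S\ref{sec:comparison}, and Theorem \ref{thm:sharp} is deduced from it in \S\ref{sec:graphs}. Curves are the subject of \S\ref{sec:curves}.\\

{\bf Notation.}
We write $|E|$ for Lebesgue measure, $\omega_N$ for the volume of the unit ball of $\R^N$, and $\cH$ for Hausdorff measure. The derivative of a convex or concave function of one variable, or of a power of such a function, always means the left derivative.

\section{A comparison principle for Hessian determinants}\label{sec:comparison}

\subsection{Convolutions of projection measure}
The measure $\nu^{\ast(n)}$ is the image of Lebesgue measure on $\Omega^n$ under the map
\[\Pi(y)=\Bigl(\sum_{j=1}^ny_j,\sum_{j=1}^n\psi(y_j)\Bigr).\]
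Given $x=(x_1,\dots,x_{n-1})\in\R^N$, put $x_n=-x_1-\dots-x_{n-1}$. For $\xi\in n\Omega$, define
\[G_\xi(x)=\sum_{j=1}^n\psi(\xi/n+x_j)-n\psi(\xi/n)\]
on the open convex set $U_\xi$ of those $x$ for which all $n$ points $\xi/n+x_j$ lie in $\Omega$. The function $G_\xi$ is convex and nonnegative, and $G_\xi(0)=0$. The substitution $y_j=\xi/n+x_j$ has Jacobian $1$, so that, for Borel functions $F\geq0$,
\begin{equation}\label{eq:disint}
\int F\d\nu^{\ast(n)}=\int_{n\Omega}\int_{U_\xi}F\bigl(\xi,n\psi(\xi/n)+G_\xi(x)\bigr)\d x\d\xi.
\end{equation}
Let $V_\xi(t)=|\{G_\xi<t\}|$. Suppose that every $V_\xi$ is finite and satisfies $V_\xi(0^+)=0$. By the Brunn--Minkowski inequality $V_\xi^{1/N}$ is concave, so $V_\xi$ is locally absolutely continuous on $[0,\infty)$. Hence $\nu^{\ast(n)}$ has the density
\begin{equation}\label{eq:density}
\nu^{\ast(n)}(\xi,n\psi(\xi/n)+t)=V_\xi'(t),\qquad \xi\in n\Omega,\ t>0,
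\end{equation}
and vanishes elsewhere. In the setting of \cite{OSQ18}, this is the density considered there.

If all the points $\xi/n+x_j$ are regular for $\psi$, with Hessians $A_j$, then $x$ is regular for $G_\xi$, and its Hessian is the matrix $M$ of the following lemma. For each fixed $\xi$ this happens at almost every $x\in U_\xi$, since each map $x\mapsto x_j$ is linear and onto.

\begin{lemma}\label{lem:det}
Let $A_1,\dots,A_n$ be positive definite $d\times d$ matrices with $\det A_j\geq\kappa$, and let $M$ be the matrix of the quadratic form $x\mapsto\sum_{j=1}^n\langle A_jx_j,x_j\rangle$ on $\R^N$. Then $\det M\geq n^d\kappa^{n-1}$, with equality if and only if $A_1=\dots=A_n$ and $\det A_1=\kappa$.
\end{lemma}

\begin{proof}
The matrix $M$ is the sum of ${\rm diag}(A_1,\dots,A_{n-1})$ and the block matrix all of whose blocks equal $A_n$. Sylvester's determinant identity gives
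\[\det M=\Bigl(\prod_{j<n}\det A_j\Bigr)\det\Bigl({\rm Id}+A_n\sum_{j<n}A_j^{-1}\Bigr)=\Bigl(\prod_{j\leq n}\det A_j\Bigr)\det\Bigl(\sum_{j\leq n}A_j^{-1}\Bigr).\]
Since $\log\det$ is strictly concave, the last factor is at least $n^d\prod_j(\det A_j)^{-1/n}$, with equality only if the $A_j$ coincide. Thus $\det M\geq n^d\prod_j(\det A_j)^{1-1/n}$, and the lemma follows.
\end{proof}

\subsection{An inequality for sublevel sets}
We recall two facts about convex bodies $K,L\subset\R^N$, $N\geq2$. Let $h_L$ be the support function of $L$. Let $u$ and $\cK$ be the outer unit normal and the Gauss curvature of $\partial K$, which exist $\cH$-almost everywhere. Minkowski's first inequality \cite[\S7.2]{Sch14} states that
\begin{equation}\label{eq:mink}
\int_{\partial K}h_L(u)\d\cH\geq N|K|^{\frac{N-1}N}|L|^{\frac1N},
\end{equation}
and equality holds when $L=K$. The affine isoperimetric inequality states that
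\begin{equation}\label{eq:aii}
\int_{\partial K}\cK^{\frac1{N+1}}\d\cH\leq N\omega_N^{\frac2{N+1}}|K|^{\frac{N-1}{N+1}},
\end{equation}
with equality if and only if $K$ is an ellipsoid. For arbitrary convex bodies, including the case of equality, see \cite{Hu96} and \cite[\S10.5]{Sch14}.

\begin{proposition}\label{prop:sublevel}
Let $N\geq1$, and let $U\subset\R^N$ be an open convex set containing $0$. Let $G:U\to[0,\infty)$ be convex, with $G(0)=0$ and $\det H(G)\geq1$ almost everywhere. Put $K_t=\{G<t\}$ and $V(t)=|K_t|$. Then, for every $t>0$,
\begin{equation}\label{eq:sublevel}
V(t)\leq\omega_N(2t)^{\frac N2},\qquad V'(t)\leq N\omega_N(2t)^{\frac N2-1}.
\end{equation}
If the second inequality is an equality at $t_0$, then there is a positive definite matrix $M$ with $\det M=1$ such that $K_{t_0}=\{x\in\R^N:\langle Mx,x\rangle<2t_0\}$ and $G(x)=\frac12\langle Mx,x\rangle$ on $K_{t_0}$.
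\end{proposition}

\begin{proof}
It suffices to treat bounded $U$. Indeed, intersecting $U$ with large balls then gives the first inequality in general. An open convex set of finite volume is bounded, and the remaining assertions at $t_0$ involve only the restriction of $G$ to $K_{t_0}$. Note that $V(0^+)=0$, because the convex set $\{G=0\}$ has empty interior.

Suppose first that $N=1$. On $U\cap(0,\infty)$, the function $(G')^2-2G$ is the sum of a nondecreasing function and a locally Lipschitz one, and its derivative $2G'(G''-1)$ is nonnegative almost everywhere. It is therefore nondecreasing, and nonnegative. So the right endpoint of $K_t$ has derivative at most $(2t)^{-1/2}$. Equality at $t_0$ forces $G$ to take all values in $(0,t_0)$, with $(G')^2=2G$ there, that is, $G(x)=x^2/2$ for $0<x<\sqrt{2t_0}$. The left endpoint is treated likewise, and this settles the case $N=1$.

Let $N\geq2$. Define $\rho$ by $V=\omega_N\rho^N$, and let $h_t$ be the support function of $K_t$. Both $\rho(t)$ and $h_t(u)$ are concave and nondecreasing in $t$.

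\smallskip
\noindent\emph{Step 1: the motion of a supporting hyperplane.}
Let $x$ be a regular point with $G(x)=t>0$ and $\det H(G)(x)\geq1$. Put
\[p=\nabla G(x)\neq0,\qquad u=p/|p|,\qquad A=H(G)(x),\qquad q=\langle A^{-1}p,p\rangle.\]
Then $x\in\partial K_t$, the outer normal there is $u$, and $h_t(u)=\langle x,u\rangle$. The second fundamental form at $x$ is the restriction of $A/|p|$ to $u^\perp$. Since that restriction of $A$ has determinant $\langle A^{-1}u,u\rangle\det A$, we get
\begin{equation}\label{eq:gauss}
\cK=\frac{q\det A}{|p|^{N+1}},\qquad\text{and so}\qquad\frac1{q|p|}\geq\frac1{\cK|p|^{N+2}}.
\end{equation}
We claim that, as $\sigma\to0$ from either side,
\begin{equation}\label{eq:support}
h_{t+\sigma}(u)\leq h_t(u)+\frac1{|p|}\Bigl(\sigma-\frac{\sigma^2}{2q}\Bigr)+o(\sigma^2).
\end{equation}
Fix $0<\beta<1$, and let $R(z)=G(x+z)-t-\langle p,z\rangle$. There is $r>0$ such that
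\[R(z)\geq\frac\beta2\langle Az,z\rangle\geq\frac\beta{2q}\langle p,z\rangle^2\quad\text{for }|z|\leq r.\]
By convexity, $R(z)\geq c>0$ for $|z|>r$. If $x+z\in K_{t+\sigma}$, then $\ell=\langle p,z\rangle$ satisfies $\ell+R(z)<\sigma$. Hence either $\ell<\sigma-c$ or $\ell+\beta\ell^2/(2q)<\sigma$. In both cases $\ell\leq\sigma-\beta\sigma^2/(2q)+O(|\sigma|^3)$, uniformly in $z$. Letting $\beta\to1$ proves \eqref{eq:support}.

\smallskip
\noindent\emph{Step 2: a differential inequality.}
Let $\Gamma_t=\{x\in U:G(x)=t\}\subset\partial K_t$. By the coarea formula, almost every $t>0$ has the following properties: Step 1 applies at $\cH$-almost every point of $\Gamma_t$, the function $\rho$ is twice differentiable at $t$, and
\begin{equation}\label{eq:I1}
I_1:=\int_{\Gamma_t}|p|^{-1}\d\cH=V'(t)=N\omega_N\rho^{N-1}\rho'.
\end{equation}
Fix such a $t$. Apply \eqref{eq:mink} to the closures of $K_t$ and $K_s$, for $s=t\pm\sigma$ and $s=t$. As the last case is an equality,
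\[\int_{\partial K_t}\frac{2h_t-h_{t+\sigma}-h_{t-\sigma}}{\sigma^2}(u)\d\cH\leq N\omega_N\rho(t)^{N-1}\,\frac{2\rho(t)-\rho(t+\sigma)-\rho(t-\sigma)}{\sigma^2}.\]
The integrand is nonnegative by concavity. By \eqref{eq:support}, its lower limit as $\sigma\to0$ is at least $1/(q|p|)$ almost everywhere on $\Gamma_t$. Fatou's lemma and \eqref{eq:gauss} give
\[I_2:=\int_{\Gamma_t}\cK^{-1}|p|^{-N-2}\d\cH\leq-N\omega_N\rho^{N-1}\rho''.\]
By \eqref{eq:aii},
\begin{equation}\label{eq:I3}
I_3:=\int_{\Gamma_t}\cK^{\frac1{N+1}}\d\cH\leq N\omega_N\rho^{\frac{N(N-1)}{N+1}}.
\end{equation}
H\"older's inequality yields $I_1^{N+2}\leq I_2I_3^{N+1}$. Therefore
\begin{equation}\label{eq:ode}
\rho^{N-1}(\rho')^{N+2}\leq-\rho''\quad\text{for almost every }t>0.
\end{equation}

\smallskip
\noindent\emph{Step 3: integration.}
On the interval where $\rho'>0$, consider $\eta=(\rho')^{-N}-\rho^N$. The first term is nondecreasing, the second is locally Lipschitz, and $\eta'\geq0$ almost everywhere by \eqref{eq:ode}. So $\eta$ is nondecreasing. Since $\rho(0^+)=0$, it is also nonnegative. Thus $\rho\rho'\leq1$ on $(0,\infty)$, and hence $\rho^2\leq2t$. As $V'=N\omega_N\rho^{N-2}\cdot\rho\rho'$ and $N\geq2$, we obtain \eqref{eq:sublevel}.

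\smallskip
\noindent\emph{Step 4: equality.}
Equality at $t_0$ forces $\eta(t_0)=0$. Then $\eta$ vanishes on $(0,t_0]$, so $\rho=\sqrt{2t}$ there and \eqref{eq:ode} is an equality. For almost every $t<t_0$, equality must therefore hold both in \eqref{eq:I3} and in H\"older's inequality. The former shows that $K_t$ is an ellipsoid and that $\Gamma_t$ has full measure in $\partial K_t$. The latter shows that $|p|^{-1}$ is proportional to $\cK^{1/(N+1)}$ almost everywhere on $\partial K_t$.

Let $e_t(u)=\frac12(h_t(u)+h_t(-u))$. For an ellipsoid, $e_t$ is the support function relative to the center, and $\cK^{1/(N+1)}$ is proportional to $e_t(u)$. So $|p|^{-1}=c(t)e_t(u)$. Inserting this in \eqref{eq:I1} gives $V'(t)=c(t)NV(t)$, whence $c(t)=1/(2t)$.

By \eqref{eq:support}, $\partial_th_t(u)=|p|^{-1}$ whenever this derivative exists, which is the case for almost every $(t,u)$. Thus
\[\partial_th_t(u)=\frac{e_t(u)}{2t}\quad\text{for almost every }(t,u)\in(0,t_0)\times\mathbb S^{N-1}.\]
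The function $h_t(u)$ is locally Lipschitz in $t$ and continuous in $u$. Separating even and odd parts in $u$, we find that $h_t-e_t$ and $e_t/\sqrt t$ do not depend on $t\in(0,t_0]$. Hence $K_t=z+\sqrt t\,\mathcal E$, for a fixed point $z$ and a fixed ellipsoid $\mathcal E$ centered at the origin. Since $0\in K_t$ for all $t$, we have $z=0$. So $G$ is a quadratic form on $K_{t_0}$, and $\rho=\sqrt{2t}$ shows that its Hessian has determinant $1$.
\end{proof}

\subsection{The pointwise inequality}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Delta=n^d\kappa^{n-1}$. Assume (i), and fix $\xi\in n\Omega$. By Lemma \ref{lem:det}, $\det H(G_\xi)\geq\Delta$ almost everywhere. Proposition \ref{prop:sublevel}, applied to $x\mapsto G_\xi(\Delta^{-1/(2N)}x)$, shows that \eqref{eq:density} is valid and that
\[V_\xi'(t)\leq\Delta^{-\frac12}N\omega_N(2t)^{\frac N2-1}=C_{d,n}\kappa^{-\frac{n-1}2}t^{\frac N2-1}\quad\text{for all }t>0.\]
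This is \eqref{eq:main}, at every point.

Conversely, assume (ii). By \eqref{eq:disint}, for almost every $\xi\in n\Omega$ we have $V_\xi(t)\leq\Delta^{-1/2}\omega_N(2t)^{N/2}$ for all rational $t>0$. Take such a $\xi$ for which $\xi/n$ is regular, with Hessian $A$, and let $A_\eps=A+\eps\,{\rm Id}$, $\eps>0$. Near the origin, $G_\xi(x)\leq\frac12\sum_{j=1}^n\langle A_\eps x_j,x_j\rangle$. By the equality case of Lemma \ref{lem:det}, for small $t$,
\[V_\xi(t)\geq\bigl(n^d(\det A_\eps)^{n-1}\bigr)^{-\frac12}\omega_N(2t)^{\frac N2}.\]
Hence $\det A_\eps\geq\kappa$. Letting $\eps\to0$ gives (i).

It remains to discuss equality. Let $t=\tau-n\psi(\xi/n)$. For positive definite $A$, write
\[q_A(x)=\frac12\sum_{j=1}^n\langle Ax_j,x_j\rangle.\]
The minimum of $q_A$ with one $x_j$ fixed is $\frac n{2(n-1)}\langle Ax_j,x_j\rangle$. So each map $x\mapsto\xi/n+x_j$ sends $\{q_A<t\}$ onto the ellipsoid $B$ of \eqref{eq:B}.

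Suppose that $B\subset\Omega$, and that $\psi$ is quadratic on $B$ with Hessian $A$, $\det A=\kappa$. Then $G_\xi=q_A$ on $\{q_A<t\}$, and $G_\xi\geq t$ on the rest of $U_\xi$ by convexity along rays. Thus $V_\xi(s)=\Delta^{-1/2}\omega_N(2s)^{N/2}$ for $s\leq t$, and equality holds.

Suppose instead that equality holds at $(\xi,\tau)$. By Proposition \ref{prop:sublevel}, $G_\xi$ agrees with a positive definite quadratic form on the whole ellipsoid $K$ where that form is less than $t$, and its Hessian $M$ has determinant $\Delta$. By Lemma \ref{lem:det}, for almost every $x\in K$ the Hessians of $\psi$ at the points $\xi/n+x_j$ all equal a matrix $A$ of determinant $\kappa$. This matrix does not depend on $x$, since $2A$ is a diagonal block of $M$. Hence $K=\{q_A<t\}$, $G_\xi=q_A$ on $K$, $B\subset\Omega$, and $H(\psi)=A$ almost everywhere on $B$.

The distributional Hessian of $\psi$ is a positive semidefinite matrix of measures, with absolutely continuous part $H(\psi)$; see \cite[Chapter 6]{EG15}. Therefore $\chi(y)=\psi(y)-\frac12\langle Ay,y\rangle$ is convex on $B$. After subtracting an affine function, we may assume that $\chi\geq0=\chi(\xi/n)$. Then the identity $G_\xi=q_A$ reads $\sum_j\chi(\xi/n+x_j)=0$ on $K$. So $\chi$ vanishes on $B$, as required.
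\end{proof}

\section{Sharp inequalities on convex graphs}\label{sec:graphs}

The Cauchy--Schwarz argument below is that of Foschi \cite{Fo07}, as adapted to perturbations in \cite{OSQ16,OSQ18}. We also use the following consequence of \cite[Theorem 1]{Ca09} (see \cite{Fo07} for $N=2$) and an affine change of variables.
\begin{quote}
$(\ast)$ If $(d,n)\neq(1,2)$ and $\psi$ is a quadratic polynomial on $\R^d$ with positive definite Hessian, then every extremizer of \eqref{eq:multi} is a Gaussian. In particular, it is nonzero almost everywhere.
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\kappa>0$. The measure $(f\nu)^{\ast(n)}$ is the image of $\prod_jf(y_j)\d y$ under $\Pi$. By the Cauchy--Schwarz inequality, $|(f\nu)^{\ast(n)}|^2\leq(|f|^2\nu)^{\ast(n)}\,\nu^{\ast(n)}$ almost everywhere, and so
\begin{equation}\label{eq:CS}
\|(f\nu)^{\ast(n)}\|_2^2\leq\int_{\Omega^n}\prod_{j=1}^n|f(y_j)|^2\,\nu^{\ast(n)}(\Pi(y))\d y.
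\end{equation}
Theorem \ref{thm:main} now gives \eqref{eq:multi} with ${\bf C}=C_{d,n}\kappa^{-(n-1)/2}$. If $\psi$ is a quadratic polynomial on $\R^d$ and $f=e^{-\psi}$, then $(f\nu)^{\ast(n)}=e^{-\tau}\nu^{\ast(n)}$, and both steps are equalities.

For the lower bound, let $\kappa\geq0$ and suppose that \eqref{eq:multi} holds with a finite constant ${\bf C}$. Let $y_0$ be a regular point with Hessian $A$. Changing variables, we see that \eqref{eq:multi} holds with the same constant for
\[\psi_\eps(y)=\eps^{-2}\bigl(\psi(y_0+\eps y)-\psi(y_0)-\eps\langle\nabla\psi(y_0),y\rangle\bigr).\]
As $\eps\to0$, these functions converge locally uniformly on $\R^d$ to $Q(y)=\frac12\langle Ay,y\rangle$. For $f\in C_c(\R^d)$, the right-hand sides of \eqref{eq:multi} converge because $N\geq2$, and the convolutions converge weakly as measures. By weak lower semicontinuity of the $L^2$ norm, \eqref{eq:multi} holds for $Q$ and all such $f$, with constant ${\bf C}$.

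If $A$ were singular, we could take $Q$ to be independent of the first coordinate. Replacing that coordinate by $\lambda$ times itself in the argument of $f$ would multiply the two sides by $\lambda^{1-2n}$ and $\lambda^{-n}$, respectively. This is absurd as $\lambda\to0$. So $A$ is positive definite. Letting $f$ increase to $e^{-Q}$, we get ${\bf C}\geq C_{d,n}(\det A)^{-(n-1)/2}$. Since $y_0$ was any regular point, $\kappa>0$ and the constant is as claimed.

Finally, let $f$ be an extremizer and $E=\{f\neq0\}$. By \eqref{eq:CS}, equality holds in \eqref{eq:main} at $\Pi(y)$ for almost every $y\in E^n$. For such $y$, Theorem \ref{thm:main} provides an open ellipsoid $B$, centered at $\bar y$, on which $\psi$ equals a quadratic polynomial $Q_y$ with Hessian determinant $\kappa$. The proof of that theorem shows that $y_1,\dots,y_n\in\overline B$.

The set $B$ contains an open truncated cone with vertex $y_1$. So if $y_1$ is regular, then $Q_y$ is the Taylor polynomial of $\psi$ at $y_1$. By Fubini's theorem, for almost every $y_1\in E$ this Taylor polynomial agrees with $\psi$ at almost every $y_2\in E$. As $|E|>0$, all these polynomials coincide with a single polynomial $Q$. Thus $\psi=Q$ almost everywhere on $E$, and $\cJ_\psi=\cJ_Q$ almost everywhere on $E^n$. It follows that $f$, extended by zero, is an extremizer for $Q$ on $\R^d$. By $(\ast)$, the set $E$ has full measure in $\R^d$. Hence $\Omega=\R^d$ and $\psi=Q$.
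\end{proof}

\section{Curves of nonpositive affine curvature}\label{sec:curves}

Write $D(s,t)=\det(\gamma'(s),\gamma'(t))$ and $T_0=2\pi/\sqrt3$. For $s_1<s_2<s_3$ in $I$, put
\[X=\sum_{j=1}^3\gamma(s_j),\qquad\theta=\frac{s_2-s_1}{s_3-s_1},\qquad
\Lambda=\sum_{i<j}\frac{(s_j-s_i)D(s_i,s_j)}{(s_3-s_1)^2}.\]

\begin{lemma}\label{lem:triple}
Suppose that $D(s,t)>0$ whenever $s<t$. Then $(s_1,s_2,s_3)\mapsto(X,\theta)$ is a diffeomorphism onto an open subset of $\R^2\times(0,1)$. If $\Theta_X\subset(0,1)$ is the section of this set over $X$, then $\mu^{\ast(3)}$ has the density
\begin{equation}\label{eq:triple}
\mu^{\ast(3)}(X)=6\int_{\Theta_X}\frac{\d\theta}{\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\theta=(s_3-s_1)^{-2}(s_2-s_3,\,s_3-s_1,\,s_1-s_2)$. Expanding along this row shows that the Jacobian determinant is $-\Lambda\neq0$.

To prove injectivity, let $(s_j)$ and $(s_j')$ have the same image. Then $s_j'=\alpha s_j+\beta$ with $\alpha>0$, and, for every $s_*\in I$,
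\[\sum_{j=1}^3\int_{s_j}^{s_j'}D(s_*,r)\d r=0.\]
If no two of the differences $s_j'-s_j$ have opposite signs, choose $s_*$ smaller than all six points. Otherwise, let $s_*\in(s_1,s_3)$ be the fixed point of $s\mapsto\alpha s+\beta$. In that case $s_j$ and $s_j'$ lie on the same side of $s_*$, and $s_j'-s_j=(\alpha-1)(s_j-s_*)$. With either choice, the integrals with $s_j'\neq s_j$ are nonzero and have a common sign. Hence $s_j'=s_j$ for all $j$.

Formula \eqref{eq:triple} follows by changing variables, the factor $6$ accounting for the possible orderings.
\end{proof}

For the parabola $\gamma(s)=(s,s^2/2)$ we have $D(s,t)=t-s$, and $\Lambda$ equals
\[\Lambda_0(\theta)=2(1-\theta+\theta^2),\qquad\text{where}\qquad6\int_0^1\frac{\d\theta}{\Lambda_0(\theta)}=T_0.\]
In general, $t\mapsto D(s,t)$ solves $D''=-kD$ with $D(s,s)=0$ and $D'(s,s)=1$. That is,
\begin{equation}\label{eq:volterra}
D(s,t)=t-s-\int_s^t(t-r)k(r)D(s,r)\d r.
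\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
If $k\leq0$, then \eqref{eq:volterra} gives $D(s,t)\geq t-s$ for $s<t$, with equality only if $k=0$ on $[s,t]$. So $\Lambda\geq\Lambda_0$, and (ii) follows from Lemma \ref{lem:triple}. The Cauchy--Schwarz inequality, as in \eqref{eq:CS}, shows that (ii) implies (iii).

Fix $s_0\in I$, and let either $0<T<T_0$, or $T=T_0$ and $k(s_0)>0$. We show that (iii) fails with the constant $T$. This proves both that (iii) implies (i) and that the constant is optimal.

After an area-preserving affine map, $\gamma(s_0)=0$, $\gamma'(s_0)=(1,0)$ and $\gamma''(s_0)=(0,1)$. Choose a small open interval $I_0\ni s_0$ such that $\gamma(I_0)$ is the graph of a strictly convex function $\psi\geq0$ with $\psi(0)=0$, and
\[0<D(s,t)<(T_0/T)(t-s)\quad\text{for }s<t\text{ in }I_0.\]
This is possible by \eqref{eq:volterra}. Let $m$ be the density of the triple convolution of $\mu|_{I_0}$. Take $\eps>0$ so small that $\{\psi\leq\eps\}$ is compact in the domain of $\psi$, and let
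\[W_\eps=\{(\xi,\tau):3\psi(\xi/3)<\tau<\eps\}.\]
For $X=(\xi,\tau)\in W_\eps$, the triples with sum $X$ form a level curve of $G_\xi$ which is closed and surrounds the origin. This curve contains an arc of ordered triples joining $\{s_1=s_2\}$ to $\{s_2=s_3\}$, so $\Theta_X=(0,1)$. Since $\Lambda<(T_0/T)\Lambda_0$, Lemma \ref{lem:triple} gives $m>T$ on $W_\eps$. On the rest of $\{\tau<\eps\}$, $m$ vanishes almost everywhere.

Let $f=e^{-\lambda\gamma_2}$ on $I_0$ and $f=0$ elsewhere, where $\gamma_2$ is the second component of $\gamma$. Then $(f\mu)^{\ast(3)}=e^{-\lambda\tau}m$ and $\|f\|_2^6=\int e^{-2\lambda\tau}m$. Since $\int m=|I_0|^3$,
\[\|(f\mu)^{\ast(3)}\|_2^2-T\|f\|_2^6=\int e^{-2\lambda\tau}m(m-T)\geq e^{-\lambda\eps}\int_{W_{\eps/2}}m(m-T)-Te^{-2\lambda\eps}|I_0|^3.\]
The right-hand side is positive for large $\lambda$, as desired.

Finally, suppose that $k\leq0$ and that $f\neq0$ attains equality in (iii). Let $E=\{f\neq0\}$. Then $\mu^{\ast(3)}(X)=T_0$ for almost every ordered triple in $E^3$. For such $X$, formula \eqref{eq:triple} and continuity give $\Lambda=\Lambda_0$ on all of $\Theta_X$. In particular $D(s_1,s_3)=s_3-s_1$, and so $k=0$ on $[s_1,s_3]$. Thus $k$ vanishes on an interval which contains almost all of $E$. On that interval, $\gamma$ is the image of $(s,s^2/2)$ under an area-preserving affine map, so $f$ is an extremizer for the parabola. By $(\ast)$, $E$ has full measure in $\R$. Hence $I=\R$ and $k\equiv0$. Conversely, Gaussians attain equality on a complete parabola.
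\end{proof}

\end{document}
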